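\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
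\DeclareMathOperator{\sgn}{sgn}

\title{Interface fluctuations for the $1$D stochastic Allen-Cahn equation:\\ the sharp exponential threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $1$D Allen-Cahn equation with a space-time white noise of strength $\sigma$, modulated by a profile $a(\cdot/L)$. When $L$ is a power of $1/\sigma$, the interface is known to converge to a diffusion on the time scale $L^2/\sigma^2$. We prove this convergence for every $L\to\infty$ with $\lim\sigma^2\log L<2E_0/\|a\|_\infty^2$, where $E_0$ is the energy of the standing wave, and we show that the constant is optimal. Above it, the interface cannot cross the region where the noise is strongest.

The range includes scales at which droplets of the opposite phase are expected to nucleate in large numbers, so the proof cannot keep the solution near a single standing wave. We instead bound it by a system of local interfaces, whose drift is identified to exponential precision.
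\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the motion of a single interface in the equation
\begin{equation}\label{e:main}
\partial_t u=\Delta u+f(u)+\sigma a_L\dot W\;,\qquad u[0]=m_{L\xi_0}\;,
\end{equation}
when the noise acts on an interval that may be exponentially long. Here $\dot W$ is a space-time white noise on $\RR_+\times\RR$, $\xi_0\in\RR$, and $a_L=a(\cdot/L)$ for a smooth function $a\not\equiv0$ with compact support in $(-1,1)$. The hypothesis on $f$ is that of \cite{XZZ24}.

\begin{assumption}\label{as:f}
The function $f$ is odd, smooth and bounded, and has bounded derivatives of every order. Its only zeros are $0$ and $\pm1$, and $f'(1)<0<f'(0)$.
\end{assumption}

The standing wave $m$ is the increasing solution of $m''+f(m)=0$ with $m(0)=0$ and $m(\pm\infty)=\pm1$. We write $m_\theta=m(\cdot-\theta)$ and $\mM=\{m_\theta:\theta\in\RR\}$. With $V(u)=\int_u^1f$, the energy of $m$ is
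\[
E_0=\int_\RR\Big(\frac12(m')^2+V(m)\Big)=\|m'\|_{L^2}^2=\int_{-1}^1\sqrt{2V}\;.
\]

On the time scale $\sigma^{-2}$ the interface performs a Brownian motion \cite{BDMP95}. On the longer scale $\sigma^{-2}L^2$ it feels the variation of $a$. For $L=\eps^{-1/2}$, $\sigma=\eps^\gamma$ and $\gamma>5$, \cite{Fun95} showed that its position divided by $L$ converges to the solution of
\begin{equation}\label{e:sde}
\md\xi_t=\alpha_1a(\xi_t)\,\md B_t+\alpha_2a(\xi_t)a'(\xi_t)\,\md t
\end{equation}
started at $\xi_0$. Here $\alpha_1=E_0^{-1/2}$, and $\alpha_2$ is given in \eqref{e:k} below. Every $\gamma>0$ was reached in \cite{BBDMP98} by couplings, and in \cite{XZZ24} by functional correctors. In all these results $L$ is a fixed power of $1/\sigma$. The authors of \cite{XZZ24} expect a similar behavior for $L=e^{c/\sigma^2}$ with small $c$, and raise the question of what happens for large $c$.

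We determine where the transition occurs. Throughout, $\sigma\to0$ and $L=L(\sigma)\to\infty$ in such a way that
\[
\sigma^2\log L\to\kappa\in[0,\infty)\;.
\]
We set
\[
\kappa_*:=\frac{2E_0}{\|a\|_\infty^2}\;,\qquad \bar u_\sigma(t,x):=u(\sigma^{-2}L^2t,Lx)\;.
\]

\begin{thm}\label{thm:main}
Suppose $\kappa<\kappa_*$. Let $\xi$ solve \eqref{e:sde}, and let $T>0$.
\begin{enumerate}
\item For every $R>0$ and $p\in[1,\infty)$, $\bar u_\sigma$ converges in law in $C([0,T],L^p(-R,R))$ to $\sgn(\cdot-\xi_t)$.
\item If $\kappa=0$, there are processes $\xi^\sigma$ converging in law to $\xi$ in $C([0,T],\RR)$ with the following property. For every $q>0$ there is $C$ such that, for small $\sigma$,
\[
\PP\Big(\sup_{t\le T}\|u[\sigma^{-2}L^2t]-m_{L\xi^\sigma_t}\|_\infty>C\sigma\sqrt{\log(L/\sigma)}\Big)\le(\sigma/L)^q\;.
\]
\end{enumerate}
\end{thm}

The second theorem shows that $\kappa_*$ cannot be increased.

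\begin{thm}\label{thm:super}
Suppose $\kappa>\kappa_*$. Let $t>0$, and let $J_0$ be a compact interval in the non-empty open set $H=\{x:\kappa a^2(x)>2E_0\}$.
\begin{enumerate}
\item If $J_0\subset(-\infty,\xi_0)$, the positive part of $\int_{J_0}\bar u_\sigma(t,x)\,\md x$ tends to $0$ in probability. If $J_0\subset(\xi_0,\infty)$, its negative part does.
\item If $a$ is constant on an open interval containing both $J_0$ and $\xi_0$, then $\int_{J_0}\bar u_\sigma(t,x)\,\md x\to0$ in probability.
\end{enumerate}
In particular, if $\{a\neq0\}$ is an interval containing $\xi_0$, then Assertion 1 of Theorem~\ref{thm:main} fails for every $\kappa>\kappa_*$.
\end{thm}

The last claim follows from Assertion 1, because $\xi_t$ lies beyond any compact $J_0\subset H\setminus\{\xi_0\}$ with positive probability. Assertion 2 says that on such a plateau both phases are lost at once, although $\sigma\to0$.

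\begin{rmk}
For $L=\eps^{-1/2}$ and $\sigma=\eps^\gamma$, Assertion 2 of Theorem~\ref{thm:main} gives \cite[Theorem~1.2]{XZZ24}, with the error $\eps^{\gamma-}$ there improved to $\eps^\gamma\sqrt{|\log\eps|}$. We do not treat the critical case $\kappa=\kappa_*$. Above the threshold and for general $a$, we prove only the one-sided Assertion 1 of Theorem~\ref{thm:super}.
\end{rmk}

\begin{rmk}
With high probability, $|u|$ stays below the constant $M$ in \eqref{e:M}, which depends only on $\kappa\|a\|_\infty^2$ and on $f$ restricted to $[-M,M]$. By truncation, the boundedness conditions in Assumption~\ref{as:f} can therefore be dropped. For $f(u)=u-u^3$ and $\|a\|_\infty=1$, the threshold is $\kappa_*=4\sqrt2/3$.
\end{rmk}

The value of $\kappa_*$ has a heuristic explanation. Take $\|a\|_\infty=1$. A droplet, that is, a pair of interfaces inside a pure phase, has energy $2E_0$ and is created at rate $e^{-4E_0/\sigma^2}$ per unit length and time. Up to powers of $\sigma$, the space-time region we observe has volume $L^3$. So droplets should appear as soon as $\kappa>\frac23\kappa_*$. But the length of a droplet is nearly a martingale, so it reaches order $L$ only with probability about $1/L$. Droplets should thus become visible only when $L^2e^{-4E_0/\sigma^2}\gg1$, that is, when $\kappa>\kappa_*$.

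Our proof of Theorem~\ref{thm:main} follows this picture. We first analyze one interface under all realizations of the noise whose action is below the cost $4E_0$ of a droplet. We then bound $u$ from below by a system of such interfaces, inserting a new pair wherever the action is exceeded. A concave function of the droplet lengths shows that these pairs have no macroscopic effect. For Theorem~\ref{thm:super}, we compare \eqref{e:main} with a reversible equation. The comparison costs an external field of order $1/L$, which is negligible when $\kappa>\kappa_*$.

\medskip
We now describe related work and the ideas we borrow.

\medskip
\textbf{Polynomial scales.} We measure the position of an interface by the limiting functional $\zeta$ of \cite{Fun95}, and use the bounds on its first three derivatives from \cite{XZZ24}. The idea of comparing two solutions modulo translation comes from \cite{BBDMP98}. In place of correctors, each of which gains a factor $\sigma^2$, we use delayed conditioning in the spirit of \cite{Gor69}. A renormalized version of the polynomial-scale result, for rougher noise, is proved in \cite{XZ25}.

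\medskip
\textbf{Invariant measures.} For constant noise amplitude, \cite{OWW14} showed that the invariant measure with boundary values $\mp1$ has a single interface when $\kappa<2E_0$. Theorem~\ref{thm:main} shows that the dynamical result holds up to this static threshold. Section~\ref{sec:super} uses a reflection argument of the kind developed there.

\medskip
\textbf{Exponential times and several interfaces.} Exponentially long exit times from a small neighborhood of a family of waves are obtained in \cite{HH20,Mac20,AM25}. Action functionals for the Allen-Cahn equation go back to \cite{FJL82}. The picture of nucleating, diffusing and annihilating interfaces is developed in the physics literature, see \cite{HL00}. Several interfaces under polynomially small noise are studied in \cite{Web14}.

\subsection*{Notations}

Let $F^t$ be the flow of $\partial_tv=\Delta v+f(v)$. If $F^tv\to m_\theta$ uniformly as $t\to\infty$, we write $\zeta(v)=\theta$. The distance $\dist$ refers to $L^\infty$. Let $\aA=-\Delta-f'(m)$, let $p_t(y,z)$ be the kernel of $e^{-t\aA}$, and let $\pP\phi=E_0^{-1}\langle m',\phi\rangle m'$. We set
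\begin{equation}\label{e:k}
\sk_t(y)=-\frac1{E_0}\int_\RR p_t(y,z)^2f''(m(z))m'(z)\,\md z\;,\quad
\sk=\int_0^\infty\sk_t\,\md t\;,\quad \alpha_2=\int_\RR y\,\sk(y)\,\md y\;.
\end{equation}
The function $\sk(y)=D^2\zeta(y,y;m)$ is odd and decays exponentially, see Section~\ref{sec:prelim}. For $\lambda\ge0$, define
\[
\|\phi\|_\lambda=\sup_xe^{-\lambda|x|}|\phi(x)|\;,\qquad
|\phi|_\lambda=\inf\big\{\|\phi_0\|_\lambda+\|\phi_1\|_\lambda:\phi=\phi_0+\partial_x\phi_1\big\}\;.
\]
For functions of space and time, $\|\cdot\|_\lambda$ and $\|\cdot\|_\infty$ include a supremum in time. Constants $c,C>0$ never depend on $\sigma$, and $\sigma$ is always small enough. After rescaling $\sigma$ and $t$, we assume from now on that $\|a\|_\infty=1$.

\subsection*{Organization of the article}

Section~\ref{sec:conv} constructs the local interfaces, states their properties, and deduces Assertion 1 of Theorem~\ref{thm:main}. Section~\ref{sec:flow} contains the deterministic analysis. Section~\ref{sec:props} uses it to prove the stated properties and Assertion 2. Theorem~\ref{thm:super} is proved in Section~\ref{sec:super}.

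\section{Convergence}\label{sec:conv}

\subsection{Overview of the proof}

The drift in \eqref{e:sde} corresponds to a microscopic velocity of order $\sigma^2/L$, which is exponentially small if $\kappa>0$. Excursions far from $\mM$ have probability $e^{-c/\sigma^2}$, possibly much larger than $1/L$, so they cannot be discarded. We will see that they cancel by symmetry. Only the creation of a droplet, whose probability is $o(L^{-2})$, will be treated as an error.

The objects we follow are called edges. An edge solves the equation with the noise cut off to a window around its own position, and with a tiny negative field that keeps it below $u$. Edges delimit intervals, called islands, on which $u$ is in the phase $+1$. The left end of the first island is an upper bound for the interface, and the mirror construction gives a lower bound. Both bounds converge in law to $\xi$, so they merge in the limit.

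\subsection{Construction of the edges}\label{sec:edges}

Fix $A_0<4E_0$ and $A_1=3\kappa+1$. Section~\ref{sec:flow} provides constants $T_0,C_0,M$ and an open set $\uU\supset\mM$ on which $\zeta$ is defined. For every small $r>0$ it also provides constants $\eta$ and $K$, where $\eta$ may be decreased at will. We fix such an $r$ and put
\[
\Lambda=\log(L/\sigma)\;,\quad N=\lceil\Lambda^{21/20}\rceil\;,\quad \tau=NT_0\;,\quad \ell=\Lambda^2\;,\quad\varpi=e^{-10\Lambda}\;.
\]
Note that $\log(1/\sigma)\le\Lambda\le C\sigma^{-2}$ and $\Lambda\ll N\ll\ell$. Write $I(x,R)=[x-R\ell,x+R\ell]$.

\emph{Step} $k$ is the time interval $[kT_0,(k+1)T_0]$, and $\fF_k$ is generated by the noise before it. \emph{Round} $n$ consists of the steps $(n-1)N\le k<nN$. In the fictitious round $0$, the noise vanishes and $u=m_{L\xi_0}$.

\medskip
\textbf{The noise.} For $t\in[0,T_0]$ and $h\in L^2([0,T_0]\times\RR)$, let
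\[
Z_k(t)=\sigma\int_0^te^{(t-s)\Delta}\,\md W(kT_0+s)\;,\qquad z^h(t)=\int_0^te^{(t-s)\Delta}h(s)\,\md s\;.
\]
For $b\in C_c^2$, the product rule shows that the stochastic convolution of $\sigma b\dot W$ over step $k$ is $\iI_bZ_k$, where
\begin{equation}\label{e:Ib}
\iI_bz(t)=bz(t)+\int_0^te^{(t-s)\Delta}\big(2\partial_x(b'z)-b''z\big)(s)\,\md s\;.
\end{equation}
This expression is linear in $b$, involves $z$ only on the support of $b$, and satisfies $\iI_bz^h=z^{bh}$.

A family $(Z_k)$ is \emph{$A$-tame} on an interval $I$ if there are $h_k$ with $\frac12\sum_k\|h_k\|_{L^2}^2\le A$ and $|Z_k-z^{h_k}|\le\eta$ on $[0,T_0]\times I$ for all $k$. In that case, if $b$ is supported in $I$,
\begin{equation}\label{e:tame}
\|\iI_bZ_k-z^{bh_k}\|_\infty\le C\|b\|_{C^2}\,\eta\;.
\end{equation}

\begin{lem}\label{lem:borell}
For at most $2N$ steps, $|I|\le100\ell$ and any $A>0$, the probability of not being $A$-tame is at most $e^{-A/\sigma^2}$.
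\end{lem}
\begin{proof}
On a unit square, $\sup|Z_k|$ exceeds $x$ with probability at most $Ce^{-cx^2/\sigma^2}$. Hence $\max_k\sup_{[0,T_0]\times I}|Z_k|\le\eta$ with probability at least $\frac12$. By Borell's inequality \cite{Bor75}, enlarging a set of Gaussian measure at least $\frac12$ by the Cameron-Martin ball of radius $s$ gives measure at least $1-e^{-s^2/2}$. Take $s=\sqrt{2A}/\sigma$.
\end{proof}

The \emph{box} $(n,i)$ consists of the rounds $n-1$ and $n$ and the interval $B_i=I(i\ell,50)$. It is \emph{good} if $a_L=0$ on $B_i$, or if its noise is $(A_0/\sup_{B_i}a_L^2)$-tame. Otherwise it is \emph{bad}. A point $x$ is good in round $n$ if the box $(n,\lfloor x/\ell\rfloor)$ is good. Let $\Omega_n$ be the event that all boxes up to round $n$ which meet the support of $a_L$ are $A_1$-tame. By Lemma~\ref{lem:borell}, $\PP(\Omega_n)\to1$ if $n\le C\sigma^{-2}L^2$.

\medskip
\textbf{Edges.} Fix a smooth even $\chi:\RR\to[0,1]$, equal to $1$ on $[-15,15]$ and supported in $[-16,16]$. A \emph{kink} started at step $j$ at the point $\theta$ is the following chain $(\theta_k,v_k)_{k\ge j}$, with $(\theta_j,v_j)=(\theta,m)$. Put $b_k(x)=\chi(x/\ell)a_L(\theta_k+x)$, and solve on $[0,T_0]$
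\[
\partial_ty_k=\Delta y_k+f(y_k)-\varpi+\sigma b_k(x)\dot W(kT_0+t,\theta_k+x)\;,\qquad y_k(0)=v_k\;.
\]
The step is \emph{admissible} if $|y_k|\le M$, $y_k(T_0)\in\uU$ and $|\zeta(y_k(T_0))|\le C_0$. We set $s_k=\zeta(y_k(T_0))$ in that case and $s_k=0$ otherwise. Then
\[
\theta_{k+1}=\theta_k+s_k\;,\qquad v_{k+1}=y_k(T_0,\cdot+s_k)\;.
\]
The \emph{profile} of the kink is $U(kT_0+t,x)=y_k(t,x-\theta_k)$. An \emph{antikink} is a kink for the noise $-W$ and the field $+\varpi$, with the sign of the profile reversed. Kinks and antikinks are called \emph{edges}. Near $\theta_k$, the profile of an edge solves \eqref{e:main} with $f-\varpi$ in place of $f$. In one round an edge moves by at most $C_0N\le\ell/10$.

We use the following terms.
\begin{itemize}
\item A step is \emph{quiet} if $\|y_k-m\|_\infty\le r/2$. An edge is \emph{regular} on a set of steps if all of them are admissible and, in each round, at most $K$ of them are not quiet.
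\item An edge is \emph{valid} after round $n$ if it is regular in that round and, at the end of the round, $U\le u$ on $I(\theta,10)$. Here $\theta$ is its position at that time.
\item A point $x$ is \emph{clean} in round $n$ if two conditions hold on $I(x,1)$. First, $u\ge1-r$ throughout all but $K$ steps of the round. Second, at each time of the round, $u\ge1-r^{1/3}$ outside a set of measure $K$.
\end{itemize}

The next three propositions are proved in Section~\ref{sec:props}. The first two hold for every $\kappa$.

\begin{prop}\label{prop:apriori}
On $\Omega_n$, we have $|u|\le M$ until the end of round $n$. Moreover, on every interval $I(x,1)$, we have $u\le1+r$ throughout all but $K$ steps of round $n$, and at each time of the round $u\le1+r^{1/3}$ outside a set of measure $K$. The same holds for $-u$.
\end{prop}

\begin{prop}\label{prop:propagate}
An edge that is regular in round $n-1$, or is started at the beginning of round $n$, is regular in round $n$ if some point within distance $10\ell$ of it is good in round $n$. Moreover, the following statements and their mirror images hold on $\Omega_n$.
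\begin{enumerate}
\item If $x$ and $x\pm2\ell$ are clean in round $n-1$ and $x$ is good in round $n$, then $x$ is clean in round $n$.
\item Let a kink be valid after round $n-1$ and end round $n$ at $\theta$. Suppose some point of $I(\theta,10)$ is good in round $n$. Then the points of $[\theta+2\ell,\theta+8\ell]$ are clean in round $n$. At each time in a step $k$ of this round, $u\ge m_{\theta_k}-r^{1/3}$ on $I(\theta,9)$ outside a set of measure $K$. If the points of $[\theta+8\ell,\theta+10\ell]$ are also clean in round $n$, the kink is valid after round $n$.
\item If $\theta$ is good and all points of $I(\theta,11)$ are clean in round $n$, then an edge started at $\theta$ at the beginning of round $n$ is valid after round $n$.
\end{enumerate}
\end{prop}

We turn to the motion of an edge. Define
\begin{align*}
\beta(\theta)&=\frac{T_0\sigma^2}2\int_\RR\chi^2(y/\ell)\,a_L^2(\theta+y)\,\sk(y)\,\md y\;,\qquad R_k=\EE[s_k|\fF_k]-\beta(\theta_k)\;,\\
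\gamma_k&=\mp\frac\sigma{E_0}\int_{\text{step }k}\int_\RR(m'b_k)(x-\theta_k)\,W(\md t,\md x)\;,
\end{align*}
with the upper sign for kinks. Since $\sk$ is odd, we have uniformly in the position
\begin{equation}\label{e:coeff}
\beta(\theta)=\frac{T_0\sigma^2}L\big(\alpha_2(aa')(\theta/L)+o(1)\big)\;,\qquad
\EE[\gamma_k^2|\fF_k]=T_0\sigma^2\big(\alpha_1^2a^2(\theta_k/L)+o(1)\big)\;.
\end{equation}
An edge is \emph{calm} at step $k$ if $\zeta(v_k)=0$ and $\|v_k-m\|_\infty\le\sigma^{0.98}$.

\begin{prop}\label{prop:edge}
Suppose $A_0>2\kappa$.
\begin{enumerate}
\item If an edge is calm at step $k$, then $|R_k|\le\sigma^{5/2}$ and $\EE[|s_k-\gamma_k|^2|\fF_k]\le\sigma^3$.
\item A kink started at time $0$ at a given point is calm at all steps $k\le N$ with probability at least $1-\sigma^{10}$.
\item Let the state at step $j$ be arbitrary and $\fF_j$-measurable, and let $k=j+N$. Let $\pi_j$ be the probability, given $\fF_j$, that the edge is not regular on the steps $j,\dots,k$. Then
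\begin{gather*}
\PP\big(\text{not calm at step $k$, or }|\theta_k-\theta_j|>\sigma^{-1/5}\,\big|\,\fF_j\big)\le\sigma^{10}+\pi_j\;,\\
\big|\EE[R_k|\fF_j]\big|\le C\big(\sigma^{5/2}L^{-1}+\pi_j\big)\;.
\end{gather*}
\end{enumerate}
\end{prop}

\subsection{Islands and droplets}

For the rest of this section $\kappa<2E_0$. Choose $A_0<4E_0$ and $\delta>0$ with $A_0>2\kappa+3\delta$, and put $\bar L=Le^{-\delta/\sigma^2}$. Let $n_T$ be the number of rounds needed to reach time $T\sigma^{-2}L^2$. Let $\bB$ be the number of bad boxes up to round $n_T+2$. By Lemma~\ref{lem:borell},
\begin{equation}\label{e:bad}
\EE\bB\le C\sigma^{-2}L^3e^{-A_0/\sigma^2}\;,\qquad\text{so that}\qquad \ell^2\,\EE\bB=o(\bar L)\;.
\end{equation}
Call a box \emph{cold} if $a_L^2\le\frac12$ on it. The expected number of cold bad boxes is at most $C\sigma^{-2}L^3e^{-2A_0/\sigma^2}$, which tends to $0$.

A \emph{configuration} after round $n$ is a finite list of \emph{islands} $[x_1,x_1'],\dots,[x_J,x_J']$, with $x_J'=+\infty$, such that:
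\begin{itemize}
\item each $x_i$ is the position of a kink and each finite $x_i'$ is that of an antikink, all valid after round $n$;
\item $x_i'-x_i\ge100\ell$ and $x_{i+1}-x_i'\ge-10\ell$;
\item all points of $[x_i+3\ell,x_i'-3\ell]$ are clean in round $n$.
\end{itemize}
The kink at $x_1$ is the \emph{main edge}. The pairs $(x_i',x_{i+1})$ are the \emph{droplets}. A droplet is allowed to have negative length, and this spares us the analysis of annihilation.

After round $0$ there is the single island $[L\xi_0,\infty)$. Its kink is started at time $0$ and regarded as valid. At the end of round $n\ge1$, on $\Omega_n$, we update the configuration as follows.
\begin{enumerate}
\item[(i)] Move all endpoints to the current positions of their edges.
\item[(ii)] For each bad box $(n,i)$, cut $[i\ell,(i+1)\ell)$ out of every island that it meets. There are at most two such islands. Each cut leaves two pieces, possibly of length zero, with a new droplet between them.
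\item[(iii)] Delete all pieces shorter than $200\ell$. A deletion fuses the two adjacent droplets. If the deleted piece is the first one, the droplet that follows it is \emph{retired} instead.
\item[(iv)] For each remaining endpoint created in (ii), take the point $20\ell$ further inside the piece. Start an edge of the appropriate type there at the beginning of round $n$, and let its current position be the new endpoint.
\item[(v)] Merge consecutive islands that overlap by more than $10\ell$, and discard the two edges between them.
\end{enumerate}

\begin{lem}
The result is a configuration after round $n$, and it is $\fF_{nN}$-measurable.
\end{lem}
\begin{proof}
Let $[x,x']$ be a piece that survives (iii). Its interior points are good. By Assertion 1 of Proposition~\ref{prop:propagate}, the points of $[x+6\ell,x'-6\ell]$ are clean in round $n$. If $x$ is an old endpoint, Assertion 2 shows that its kink is valid and that $[x+2\ell,x+8\ell]$ is clean. If $x$ is new, Assertion 3 shows that the kink from (iv) is valid. The same applies to $x'$. In (v), the clean parts of the two islands overlap. The length conditions and the measurability hold by construction.
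\end{proof}

Edges and droplets of the configuration after round $n-1$ are said to be \emph{in use} during round $n$. A droplet is identified with its pair of edges. Every fusion or retirement lowers the number of droplets, so at most $C\bB$ droplets are ever in use, and the main edge is replaced at most $C\bB$ times.

Let $\varphi(g)=g-g^2/(4\bar L)$ for $0\le g\le2\bar L$, and $\varphi(g)=\bar L$ for larger $g$. This function is concave, non-decreasing and subadditive. Let $\omega:\RR\to[0,1]$ be smooth, with $\omega=0$ on $\{a^2\ge\frac12\}$ and $\omega=1$ on $\{a^2\le\frac14\}$. The \emph{weight} of a droplet $(x,y)$ is
\[
\psi(x,y)=\varphi(y-x+300\ell)+\bar L\,\omega(x/L)\;.
\]
The second term serves to keep droplets in the region where the noise does not degenerate. Let $\Psi_n$ be the total weight of the droplets after round $n$, plus the weights that the retired droplets had when they were retired.

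We \emph{abort} the construction after step (i) of round $n$ if $\Omega_n$ fails or a cold box is bad in that round. We also abort after the update if $\Psi_n>\bar L/2$. Nothing is in use after an abort, or after round $n_T$.

Let $\pi_j^e$ denote the quantity $\pi_j$ of Proposition~\ref{prop:edge} for the edge $e$. Suppose $e$ is in use at a step $j$ of round $n$ and is not regular on $j,\dots,j+N$. By Proposition~\ref{prop:propagate}, a box near $e$ is then bad in round $n$ or $n+1$. Only boundedly many edges in use are near any given box, so
\begin{equation}\label{e:pi}
\EE\sum_j\ \sum_{e\text{ in use at step }j}\pi_j^e\le CN\,\EE\bB\;.
\end{equation}

\begin{prop}\label{prop:droplets}
The probability of an abort tends to $0$.
\end{prop}
\begin{proof}
Let $\Psi$ be the last value of $\Psi_n$. By \eqref{e:bad} and Markov's inequality, it suffices to show that $\EE\Psi\le C\ell\,\EE\bB$.

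A droplet created in (ii) has weight at most $C\ell$. Indeed, its length is at most $\ell$, and $\omega(\cdot/L)$ vanishes somewhere in the box, which is not cold. A fusion does not increase the total weight, because $\varphi$ is subadditive and the deleted piece is shorter than $300\ell$. Retirements and merges do not increase it either. Each new edge in (iv) changes it by at most $C\ell$.

Let $\delta_k\psi$ be the increment of the weight of a droplet during step $k$, so that $|\delta_k\psi|\le C$. Edges continue to evolve after they are discarded. Each droplet is in use for an interval of steps, and shifting this interval by $N$ changes the sum of its increments by at most $CN$. Therefore
\begin{equation}\label{e:Psi}
\Psi\le C\ell\bB+\sum_j\ \sum_{\text{droplets in use at step }j}\delta_{j+N}\psi\;.
\end{equation}

Fix a droplet in use at step $j$, and put $k=j+N$. Its weight was at most $\bar L/2$ at the beginning of the round, which forces $\ell\le\bar L$. It also follows that, up to step $k+1$, the argument of $\varphi$ stays in $[0,2\bar L]$ and $a_L^2\ge\frac15$ on $I(x,16)$. Let $\Theta_k=(\theta_k^x,\theta_k^y)$ and $S_k=(s_k^x,s_k^y)$ be the positions and increments of the two edges, and let $\pi=\pi_j^x+\pi_j^y$. Then
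\[
\delta_k\psi=\nabla\psi(\Theta_j)\cdot S_k+\big(\nabla\psi(\Theta_k)-\nabla\psi(\Theta_j)\big)\cdot S_k-\frac{(s_k^y-s_k^x)^2}{4\bar L}+O(\bar L/L^2)\;.
\]
We take expectations given $\fF_j$ and apply Proposition~\ref{prop:edge} to each term.

The first term contributes at most $C(\sigma^2/L+\pi)$. In the second, we may replace $S_k$ by $\EE[S_k|\fF_k]$. The Hessian of $\psi$ is $O(1/\bar L)$, so this term contributes at most
\[
C\bar L^{-1}\big(\sigma^{-1/5}(\sigma^{5/2}+\sigma^2/L)+N\sigma^{10}+N\pi\big)\;.
\]
For the third term, the kernels of $\gamma_k^y$ and $-\gamma_k^x$ have the same sign at every point, because $m'>0$. So $\gamma_k^y-\gamma_k^x$ has conditional variance at least $c\sigma^2$, even when the two edges overlap. Hence $\EE[(s_k^y-s_k^x)^2|\fF_k]\ge c\sigma^2$ whenever both edges are calm, and the third term contributes at most $-c\sigma^2/\bar L+C\pi$.

Since $N\le\bar L=Le^{-\delta/\sigma^2}$, the term $-c\sigma^2/\bar L$ dominates all those that do not contain $\pi$. Thus $\EE[\delta_k\psi|\fF_j]\le C\pi$. The claim follows from \eqref{e:pi} and \eqref{e:Psi}.
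\end{proof}

\subsection{Convergence of the interface process -- proof of Theorem~\ref{thm:main}}

We prove Assertion 1 here. Assertion 2 is proved in Section~\ref{sec:sup}.

Let $X_k$ be the position of the main edge at step $k$, and let $s_k$ and $R_k$ refer to this edge. After an abort we keep following the last main edge. Let $X^\sigma$ be the linear interpolation of $X_k/L$ at the times $kT_0\sigma^2/L^2$. We first show that $X^\sigma\to\xi$ in law. Write
\begin{equation}\label{e:X}
X_n=X_0+\sum_{k<n}\big(s_k-\EE[s_k|\fF_k]\big)+\sum_{k<n}\beta(X_k)+\sum_{k<n}R_k+\text{jumps}\;,
\end{equation}
where the jumps come from replacing the main edge. If there is no abort, a retirement moves the main edge by at most twice the retired weight. The jumps then have total size at most $\bar L+C\ell\bB$, which is $o(L)$ in probability.

For $k\ge N$, let $R_k'$ be the quantity $R_k$ for the edge that was the main edge at step $k-N$. We set $R_k'=0$ if nothing was in use then. If there is no abort, $\sum_{k\ge N}|R_k-R_k'|\le CN\bB$ over the time horizon. By Assertions 1 and 2 of Proposition~\ref{prop:edge}, $\sum_{k<N}|R_k|\le N\sigma^{5/2}\to0$ with high probability. There are at most $C\sigma^{-2}L^2$ steps, so Assertions 1 and 3 and \eqref{e:pi} give
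\[
\EE\sum_k\big|\EE[R_k'|\fF_{k-N}]\big|\le C\big(\sigma^{1/2}L+N\EE\bB\big)\;,\qquad
\sum_k\EE(R_k')^2\le C\big(\sigma^3L^2+N\EE\bB\big)\;.
\]
The first quantity is $o(L)$. Let $\Pi_i=\EE[\cdot|\fF_i]-\EE[\cdot|\fF_{i-1}]$. Then $R_k'-\EE[R_k'|\fF_{k-N}]=\sum_{i=0}^{N-1}\Pi_{k-i}R_k'$, and for fixed $i$ the terms $\Pi_{k-i}R_k'$ are martingale differences. By Doob's inequality, Cauchy-Schwarz and orthogonality,
\[
\Big\|\sup_n\Big|\sum_{k<n}\big(R_k'-\EE[R_k'|\fF_{k-N}]\big)\Big|\Big\|_{L^2(\PP)}\le2\Big(N\sum_k\EE(R_k')^2\Big)^{1/2}=o(L)\;,
\]
where we used $N\sigma^3\to0$ and \eqref{e:bad}. So $\sum_{k<n}R_k$ is $o(L)$ in probability, uniformly in $n$.

In the same way, the number of steps at which the main edge is not calm is $o(L^2)$ in probability. At a calm step, $\operatorname{Var}(s_k|\fF_k)=\EE[\gamma_k^2|\fF_k]+O(\sigma^{5/2})$. By \eqref{e:coeff}, the rescaled drift and bracket in \eqref{e:X} therefore differ from $\int_0^t\alpha_2(aa')(X^\sigma)$ and $\int_0^t\alpha_1^2a^2(X^\sigma)$ by terms that tend to $0$ uniformly in probability. The rescaled martingale increments are $O(1/L)$, and \eqref{e:sde} has Lipschitz coefficients. These are the hypotheses of the diffusion approximation theorem \cite[Theorem~7.4.1]{EK86}, and $X^\sigma\to\xi$ in law.

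Next we relate $X$ to $u$. We may assume $R>|\xi_0|+2$. Work on the event that there is no abort and $\ell\bB\le\bar L$, whose probability tends to $1$. We claim that at every time, with $k$ the current step,
\begin{equation}\label{e:lower}
u\ge1-2r^{1/3}\quad\text{on }[X_k,RL]\text{ outside a set of measure }o(L)\;.
\end{equation}
Let $n$ be the current round, and consider the configuration after it. The clean points of $[-RL,RL]$ are covered by $C(1+L/\ell)$ intervals $I(x,1)$ with clean centers, and each of these contributes measure at most $K$. The droplets, enlarged by $3\ell$ on both sides, have total length at most $2\Psi_n\le\bar L$. There remains $[X_k,x_1+3\ell]$. If $\bB\ge1$, then $\ell\le\bar L$ and this interval has length $O(\bar L)$. If $\bB=0$, it is covered by Assertion 2 of Proposition~\ref{prop:propagate}. This proves \eqref{e:lower}.

Now apply everything to $-u(t,-x)$. We obtain $\tilde X^\sigma\to\xi$ in law such that $\bar u_\sigma\le-1+2r^{1/3}$ on $[-R,\tilde X^\sigma_t]$ outside a set of measure $o(1)$. Together with \eqref{e:lower}, this gives $\tilde X^\sigma\le X^\sigma+o(1)$. In any joint limit the two processes are ordered and have the same law, so they are equal. Using Proposition~\ref{prop:apriori} for the outer bounds, we conclude that with probability tending to $1$,
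\[
|u|\le M\qquad\text{and}\qquad\sup_{t\le T}\|\bar u_\sigma[t]-\sgn(\cdot-X_t^\sigma)\|_{L^1(-R,R)}\le5Rr^{1/3}\;.
\]
Since $r$ is arbitrary and $M$ does not depend on it, Assertion 1 follows. \qed

\section{Analysis of the forced flow}\label{sec:flow}

\subsection{Preliminaries}\label{sec:prelim}

We quote the following facts from \cite{XZZ24}: see Lemmas 3.1, 3.11 and 3.13, Remark 3.12, and Propositions 3.2, 3.4, 3.17 and 4.2 there.

\begin{prop}\label{prop:facts}
There are $\rho_0,\lambda_0,c,C>0$ such that the following hold.
\begin{enumerate}
\item $m'(x)\le Ce^{-c|x|}$ and $\|e^{-t\aA}-\pP\|_{L^\infty\to L^\infty}\le Ce^{-ct}$.
\item If $\dist(v,\mM)<\rho_0$, then $\|F^tv-m_{\zeta(v)}\|_\infty\le Ce^{-ct}\dist(v,\mM)$.
\item On this neighborhood $\zeta$ is smooth with respect to $L^\infty$. For $n\le3$, $D^n\zeta(v)$ has a kernel with $\int|D^n\zeta(\vec y;v)|\,e^{\lambda_0\sum_i|y_i-\zeta(v)|}\,\md\vec y\le C$.
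\item $D\zeta(m)\phi=-E_0^{-1}\langle m',\phi\rangle$ and $D^2\zeta(m)[\phi,\phi]=-E_0^{-1}\int_0^\infty\langle f''(m)m',(e^{-t\aA}\phi)^2\rangle\,\md t$.
\item For each small $\lambda>0$, the kernel $\hat p_t(y,z)=p_t(y,z)-m'(y)m'(z)/E_0$ satisfies
\[
\|e^{-\lambda|\cdot|}\hat p_t(y,\cdot)\|_{L^2}\le C_\lambda t^{-1/4}e^{-ct-\lambda|y|/2}\;.
\]
\end{enumerate}
\end{prop}

Since $f''(m)(m')^3$ is odd, the last fact gives $|\sk_t(y)|\le Ct^{-1/2}e^{-ct-c|y|}$. By symmetry, $\sk_t$ is odd.

Fix a smooth bounded $\tilde f\ge f$ with bounded derivatives, such that $\tilde f=f$ on $[\frac12,\infty)$ and $\tilde f>0$ on $(-\infty,1)$. We treat three settings together. Each consists of a nonlinearity $g$, a reference state $\fm$ and an action bound $A$:
\[
\text{(K): }(g,\fm,A)=(f,m,A_0)\;,\qquad\text{(P): }(f,1,A_0)\;,\qquad\text{(S): }(\tilde f,1,A_1)\;.
\]
Let $V_g(u)=\int_u^1g$, $\eE(w)=\int\big(\frac12(w')^2+V_g(w)\big)$ and $\bar E=\eE(\fm)+A/2$. Thus $\bar E<3E_0$ in (K) and $\bar E<2E_0$ in (P). Choose $M$ with
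\begin{equation}\label{e:M}
\int_1^{M-1}\sqrt{2V}\ge3E_0+A_1\;.
\end{equation}
Since $\eE(w)\ge\int|w'|\sqrt{2V_g(w)}$, every $w\in\fm+H^1$ with $\eE(w)\le\bar E$ satisfies $|w|\le M-1$.

\begin{lem}\label{lem:PS}
For every $\rho>0$ there is $\rho'>0$ such that the following holds. If $w\in\fm+H^2$, $\eE(w)\le\bar E$ and $\|w''+g(w)\|_{L^2}\le\rho'$, then $w$ is within distance $\rho$ of a translate of $\fm$.
\end{lem}
\begin{proof}
Take a sequence $w_n$ with $\eE(w_n)\le\bar E$ and $\|w_n''+g(w_n)\|_{L^2}\to0$. The function $\frac12(w_n')^2-V_g(w_n)$ vanishes at infinity and has derivative $w_n'(w_n''+g(w_n))$, so it tends to $0$ uniformly. Hence every sequence of translates of $w_n$ has a subsequence converging in $C^1_{\rm loc}$ to a bounded solution of $w''+g(w)=0$ with $(w')^2=2V_g(w)$.

In (S), the only such solution is $1$, and we are done. In (K) and (P), the solutions are $\pm1$ and $\pm m_\theta$. After passing to a subsequence, choose a maximal family of $j$ sequences of points, with diverging mutual distances, along which the limit is not constant. Then $jE_0\le\bar E$, and away from these points $w_n$ is uniformly close to $\pm1$. The limits at infinity force $j$ to be odd in (K) and even in (P). So $j=1$ in (K) and $j=0$ in (P), which proves the claim.
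\end{proof}

Let $\rho_1$ be so small that $\dist(v,\mM)<\rho_1$ implies $\|v-m_{\zeta(v)}\|_\infty\le\rho_0/8$. Along the unforced flow, $\int_0^\infty\|\partial_tw\|_{L^2}^2\,\md t\le\eE(w)$. So by Lemma~\ref{lem:PS} and Proposition~\ref{prop:facts}, there is $T_1$ such that in (K), $\eE(w)\le\bar E$ implies $\dist(F^{T_1}w,\mM)\le\rho_1/2$. We define
\[
\uU=\{v:\dist(F^{T_1}v,\mM)<\rho_1\}\;.
\]
Outside an interval of bounded length, $|F^{T_1}w-\sgn(\cdot-\zeta(w))|^2\le CV(F^{T_1}w)$. Also $\|F^{T_1}w-w\|_{L^2}^2\le T_1\bar E$. The same reasoning applies in (P) and (S). Hence $\eE(w)\le\bar E$ implies
\begin{equation}\label{e:L2}
\|w-m_{\zeta(w)}\|_{L^2}\le C\ \text{ in (K)}\;,\qquad\|w-1\|_{L^2}\le C\ \text{ in (P) and (S)}\;.
\end{equation}

\subsection{Contraction modulo translation}

For a continuous bounded path $z$ on $[0,T_0]$, let $y(t)=\Phi_t(v,z)$ solve
\[
y(t)=e^{t\Delta}v+\int_0^te^{(t-s)\Delta}g(y(s))\,\md s+z(t)\;.
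\]
In (K), we define admissibility, the shift $s$ and the next state $v^+=y(T_0,\cdot+s)$ as in Section~\ref{sec:edges}. In (P) and (S), we set $s=0$, and admissible means $|y|\le M$. A step is quiet if $\|y-\fm\|_\infty\le r/2$. For two solutions and $\lambda\le\lambda_0$, Gr\"onwall's inequality gives
\begin{equation}\label{e:gronwall}
\|y(t)-\bar y(t)\|_\lambda\le C\big(t^{-1/2}|v-\bar v|_\lambda+\|z-\bar z\|_\lambda\big)\;.
\end{equation}
We use the weak norm $|\cdot|_\lambda$ because translation is Lipschitz in it, even for rough functions:
\begin{equation}\label{e:shift}
|v(\cdot+s)-v(\cdot+\bar s)|_\lambda=\Big|\partial_x\int_{\bar s}^sv(\cdot+x')\,\md x'\Big|_\lambda\le|s-\bar s|\,\|v\|_\infty\;.
\end{equation}

\begin{lem}\label{lem:contract}
There are $T_0$, $\lambda_1\in(0,\lambda_0/3]$ and $r_*>0$, depending only on $f$ and $\tilde f$, such that for $\lambda\in\{0,\lambda_1\}$ any two admissible steps satisfy
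\begin{equation}\label{e:lip}
|s-\bar s|+|v^+-\bar v^+|_\lambda\le C\big(|v-\bar v|_\lambda+\|z-\bar z\|_\lambda\big)\;.
\end{equation}
Suppose in addition that $\|y-\fm\|_\infty\le r_*$ and $\|\bar y-\fm\|_\infty\le r_*$, and in (K) that $\zeta(v)=\zeta(\bar v)=0$. Then
\begin{equation}\label{e:contract}
|v^+-\bar v^+|_\lambda\le\tfrac12|v-\bar v|_\lambda+C\|z-\bar z\|_\lambda\;.
\end{equation}
\end{lem}
\begin{proof}
We give the proof in (K). In (P) and (S) there is no shift, and the argument applies with $-\Delta-g'(1)$ in place of $\aA$ and with $\pP=0$.

Let $w=F^{T_1}y(T_0)$ and $\bar w=F^{T_1}\bar y(T_0)$. They are within $\rho_0/8$ of $m_s$ and $m_{\bar s}$ respectively. If $\|m_s-m_{\bar s}\|_\infty\le\rho_0/2$, the segment from $w$ to $\bar w$ stays within $\rho_0$ of $m_s$, and Proposition~\ref{prop:facts} gives $|s-\bar s|\le C\|w-\bar w\|_\lambda$. Otherwise $|w-\bar w|\ge\rho_0/4$ at some point of a fixed bounded interval, and the same inequality holds because $|s-\bar s|\le2C_0$. Now \eqref{e:lip} follows from \eqref{e:gronwall} and \eqref{e:shift}.

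Under the additional hypotheses, with $r_*$ small, we have $|s|,|\bar s|\le1$. Then \eqref{e:shift} and Proposition~\ref{prop:facts} give
\[
|v^+-\bar v^+|_\lambda\le C_1\|y(T_0)-\bar y(T_0)\|_\lambda\;,
\]
with $C_1$ independent of $T_0$ and $\lambda$. Let $\phi=v-\bar v$. The difference $y-\bar y$ solves a linear equation with potential $f'(m)+O(r_*)$. So by \eqref{e:gronwall},
\[
\|y(T_0)-\bar y(T_0)-e^{-T_0\aA}\phi\|_\lambda\le C_{T_0}\big(r_*|\phi|_\lambda+\|z-\bar z\|_\lambda\big)\;.
\]
The same estimate holds for the unforced flows. Since $\zeta(F^{T_0}v)=\zeta(F^{T_0}\bar v)$, a Taylor expansion of $\zeta$ at $m$ then gives $|\langle m',\phi\rangle|\le C_{T_0}r_*|\phi|_\lambda$.

It remains to bound $(e^{-T_0\aA}-\pP)\phi=(e^{-(T_0-1)\aA}-\pP)e^{-\aA}\phi$. We have $\|e^{-\aA}\phi\|_\lambda\le C_2|\phi|_\lambda$. Choose $T_0$ so large that $e^{-(T_0-1)\aA}-\pP$ has norm at most $(8C_1C_2)^{-1}$ on $L^\infty$. The kernel $p_{T_0-1}$ has Gaussian tails and $m'$ decays exponentially, so the norm with respect to $\|\cdot\|_{\lambda_1}$ is at most $(4C_1C_2)^{-1}$ if $\lambda_1$ is small. Finally, choose $r_*$ small.
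\end{proof}

Applying \eqref{e:contract} and \eqref{e:gronwall} inductively with $(\bar v,\bar z)=(m,0)$ and $\lambda=0$ gives the following.

\begin{lem}\label{lem:small}
In (K), suppose $v_0=m$ and $\|z_k\|_\infty\le\epsilon$ for all $k$, with $\epsilon$ small. Then all steps are admissible and $\|y_k-m\|_\infty\le C\epsilon$.
\end{lem}

\subsection{Forcing of bounded action}

The next statement is where the constant $4E_0$ enters. The number of steps in it is arbitrary.

\begin{prop}\label{prop:action}
There is a choice of $C_0$ with the following property. For every small $r$ there are $\eta'>0$ and $K$ such that, in each of the three settings, if
\[
\|v_0-\fm\|_\infty\le r\;,\qquad\|z_k-z^{h_k}\|_\infty\le\eta'\;,\qquad\tfrac12\sum_k\|h_k\|_{L^2}^2\le A\;,
\]
then the chain $y_k=\Phi(v_k,z_k)$, $v_{k+1}=v_k^+$ satisfies:
\begin{enumerate}
\item all steps are admissible, and all but $K$ of them are quiet;
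\item for all $k$ and $t$, the set $\{x:|y_k(t,x)-\fm(x)|>\frac12r^{1/3}\}$ has measure at most $K$.
\end{enumerate}
\end{prop}
\begin{proof}
We first study the finite-energy chain $w_0=\fm$, $\hat w_k=\Phi(w_k,z^{h_k})$. In (K), $w_{k+1}$ is $\hat w_k(T_0)$ recentered by $\zeta$, and otherwise $w_{k+1}=\hat w_k(T_0)$. With $D_k=\hat w_k''+g(\hat w_k)$,
\[
\frac{\md}{\md t}\eE(\hat w_k)=-\langle D_k,D_k+h_k\rangle=-\|D_k+\tfrac12h_k\|_{L^2}^2+\tfrac14\|h_k\|_{L^2}^2\;.
\]
Recentering preserves the energy. So the energy never exceeds $\bar E$, the chain is well defined, and
\[
\sum_k\int_0^{T_0}\big(\|D_k\|_{L^2}^2+\|\partial_t\hat w_k\|_{L^2}^2\big)\,\md t\le C\;.
\]
By \eqref{e:L2}, $\|w_k-\fm\|_{L^2}\le C$, and hence $\|\hat w_k(t)-\fm\|_{L^2}\le C$. In (K), a second use of \eqref{e:L2} shows that $|\zeta(\hat w_k(T_0))|$ is bounded. We let $C_0-1$ be such a bound.

For every $\rho>0$, there are at most $K(\rho)$ steps with $\|\hat w_k-\fm\|_\infty>\rho$. Indeed, for all but boundedly many $k$, both $\|h_{k-1}\|_{L^2}$ and $\|h_k\|_{L^2}$ are as small as we like, and so is $\|D_{k-1}(t)\|_{L^2}$ for some $t$. For such $k$, use Lemma~\ref{lem:PS} at that time, then Gr\"onwall's inequality and $\|z^h\|_\infty\le C\|h\|_{L^2}$.

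We now compare the two chains. Let $d_k=|v_k-w_k|_0$ and $\eps_k=\|y_k-\hat w_k\|_\infty$, so that $d_0\le r$ and $\eps_0\le C(r+\eta')$. Suppose $\eps_k$ is below a small constant independent of $r$. Then step $k$ is admissible, by the margins left in the choices of $M$, $\uU$ and $C_0$. By Lemma~\ref{lem:contract},
\[
d_{k+1}\le C(d_k+\eta')\;,\qquad\text{and}\qquad d_{k+1}\le\tfrac12d_k+C\eta'\ \text{ for all but $K(r_*/2)+1$ values of $k$}\;.
\]
The energy bound makes $\hat w_k(T_0)$ uniformly $\frac12$-H\"older. So \eqref{e:gronwall} and \eqref{e:lip} also give $\eps_{k+1}\le C(d_k+\eta')^{1/2}$. For small $r$ and $\eta'\le r$, the induction closes and yields
\[
d_k\le C(2^{-k}r+\eta')\;,\qquad\eps_k\le C(2^{-k}r+\eta')^{1/2}\le\tfrac14r^{1/3}\;,
\]
with $C$ independent of $r$. Choose $\eta'\ll r^2$. Then $\eps_k\le r/4$ for all but boundedly many $k$, and Assertion 1 follows from the bound $K(r/4)$. Assertion 2 follows from $\|\hat w_k(t)-\fm\|_{L^2}\le C$ and Chebyshev's inequality.
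\end{proof}

We take $r\le r_*$ small enough that $f'\le-c$ on $[1-r,1+r]$. We then fix $\eta$ so small that the error in \eqref{e:tame}, plus $\varpi T_0$, is at most $\eta'$ for all the amplitudes $b$ that we use. These amplitudes are uniformly bounded in $C^2$.

\subsection{Local comparison}

\begin{lem}\label{lem:compare}
Let $y,\bar y$ be continuous and bounded by $\ell$ on $[t_0,t_1]\times I(x,1)$, where $t_1-t_0\le2\tau$. Suppose $\phi=y-\bar y$ satisfies
\[
\partial_t\phi\le\Delta\phi+g(y)-g(\bar y)-\varpi'\;,\qquad\varpi'\in\{0,\varpi\}\;,
\]
for a Lipschitz function $g$. Consider the following two situations.
\begin{enumerate}
\item[(a)] $\phi(t_0)\le0$ on $I(x,1)$.
\item[(b)] $[t_0,t_1]$ is a round and $g=f$ on $[-2,2]$. For a fixed choice of sign, $y\le\pm1+r$ and $\bar y\ge\pm1-r$ on $I(x,1)$ throughout all but a bounded number of steps.
\end{enumerate}
In case (a), $\phi\le e^{-\ell/3}$ on $[t_0,t_1]\times I(x,\frac12)$. In both cases, if $[t_0,t_1]$ is a round and $\varpi'=\varpi$, then $\phi(t_1,x)\le0$. The lemma remains true if the domain is intersected with a moving interval on whose lateral boundary $\phi\le-1$.
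\end{lem}
\begin{proof}
The positive part $\phi_+$ satisfies $\partial_t\phi_+\le\Delta\phi_++\mu(t)\phi_+$ with $\mu=\operatorname{Lip}g$. In the non-exceptional steps of (b) we may take $\mu=-c$, because $\phi>0$ forces both $y$ and $\bar y$ to lie within $r$ of $\pm1$. By the maximum principle,
\[
\phi_+(t,x')\le\|\phi_+(t_0)\|_\infty\exp\Big(\int_{t_0}^t\mu\Big)+2\ell\,e^{(1+\operatorname{Lip}g)(t-t_0)}\frac{\cosh(x'-x)}{\cosh\ell}\;.
\]
Since $\tau\ll\ell$, this proves the first claim. It also gives $\phi\le e^{-c\tau}$ on $[t_1-1,t_1]\times I(x,\frac12)$ in both cases.

On this last rectangle, write $g(y)-g(\bar y)$ as a bounded potential times $\phi$, and apply the Feynman-Kac formula. A Brownian path either runs for a unit of time, or reaches the extra lateral boundary, or leaves $I(x,\frac12)$. The last possibility has probability $o(1)$. Hence $\phi(t_1,x)\le Ce^{-c\tau}-c\varpi$, which is negative because $\tau\gg\Lambda$.
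\end{proof}

\section{Proof of Propositions~\ref{prop:apriori}, \ref{prop:propagate} and \ref{prop:edge}}\label{sec:props}

\subsection{Proof of Propositions~\ref{prop:apriori} and~\ref{prop:propagate}}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
We use induction on $n$, the claim being trivial for $n=0$. Since $f$ is bounded and $\|\iI_{a_L}Z_k\|_\infty\le C$ on $\Omega_n$, we have the crude bound $|u|\le M+CN\le\ell$ in round $n$.

Fix $x$. Apply the induction hypothesis at $x$ and $x\pm2\ell$. As $N>3K$, there is a step in round $n-1$ at whose beginning $u\le1+r$ on $I(x,3)$. From that time on, let $\bar y$ solve the equation with nonlinearity $\tilde f$, initial value $1+r$ and noise amplitude $a_L\chi((\cdot-x)/\ell)$. By \eqref{e:tame}, Proposition~\ref{prop:action} applies to $\bar y$ in setting (S). Since $f\le\tilde f$, Lemma~\ref{lem:compare}(a) gives $u\le\bar y+e^{-\ell/3}$ on $I(x,1)$ until the end of round $n$. The proof of Proposition~\ref{prop:action} gives $\bar y\le M-\frac12$ for small $r$, so all the upper bounds follow. The lower bounds are symmetric.
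\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:propagate}]
For the first sentence, restart the edge from a quiet step of round $n-1$, or from its initial step. The supports of its noise amplitudes lie in the good box. By \eqref{e:tame} and the definition of a good box, the controls $b_kh_k(\cdot+\theta_k)$ have total action at most $A_0$. So Proposition~\ref{prop:action} applies in setting (K).

Assertion 1 is proved like Proposition~\ref{prop:apriori}. We compare $u$ from below with the solution started from $1-r$, and use setting (P).

For Assertion 2, Lemma~\ref{lem:compare}(a) gives $u\ge U-e^{-\ell/3}$ on $I(\theta,9)$ during the round. Together with both conclusions of Proposition~\ref{prop:action} for the kink, this proves the cleanness and the lower bound. It remains to check that $U\le u$ at each $x\in I(\theta,10)$ at the end of the round.
\begin{itemize}
\item For $x\in I(\theta,8)$, use Lemma~\ref{lem:compare}(a).
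\item For $x\ge\theta+8\ell$, use case (b) with the sign $+$. Indeed, $x$ is clean, and $U\le1+r$ in quiet steps.
\item For $x\le\theta-8\ell$, use case (b) with the sign $-$. Indeed, $U\le-1+r$ on $I(x,1)$ in quiet steps, and Proposition~\ref{prop:apriori} bounds $u$ from below.
\end{itemize}
In Assertion 3, case (b) with the sign $+$ applies at every point of the window.
\end{proof}

\subsection{Expansion of one step}

On a small $L^\infty$-ball around $(m,0)$, define
\[
G(v,z)=\zeta(\Phi_{T_0}(v,z))-\zeta(\Phi_{T_0}(v,0))\;,\qquad Q(z)=\tfrac12D_z^2G(m,0)[z,z]\;,
\]
and $\rR(v,z)=G(v,z)-D_zG(v,0)z-Q(z)$. From now on $\lambda=\lambda_1$.

\begin{lem}\label{lem:taylor}
On the ball of small radius $\epsilon$ around $(m,0)$, we have $|\rR|\le C\epsilon^3$ and
\begin{equation}\label{e:Rlip}
|\rR(v,z)-\rR(\bar v,\bar z)|\le C\epsilon^2\big(|v-\bar v|_\lambda+\|z-\bar z\|_\lambda\big)\;.
\end{equation}
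Moreover, for $b\in C_c^2$,
\begin{equation}\label{e:moments}
D_zG(m,0)\iI_bZ_0=-\frac\sigma{E_0}\int_0^{T_0}\!\!\int_\RR m'b\,W(\md t,\md x)\;,\qquad
\EE Q(\iI_bZ_0)=\frac{T_0\sigma^2}2\int_\RR b^2\sk\;.
\end{equation}
\end{lem}
\begin{proof}
The derivatives of $\Phi$ solve linear equations with bounded potential, whose sources are products of lower derivatives. Recall that $3\lambda\le\lambda_0$. By \eqref{e:gronwall} and Proposition~\ref{prop:facts}, the derivatives of $G$ of order at most three are therefore bounded when every argument is measured in $\|\cdot\|_\lambda$. Since $t^{-1/2}$ is integrable, one argument in the $v$-direction may be measured in $|\cdot|_\lambda$ instead. As $G(\cdot,0)=0$, we have
\begin{align*}
D_v\rR&=D_vG(v,z)-D_vG(v,0)-D_zD_vG(v,0)z\;,\\
D_z\rR&=D_zG(v,z)-D_zG(v,0)-D_z^2G(m,0)z\;.
\end{align*}
Both are $O(\epsilon^2)$ by Taylor's formula. This proves \eqref{e:Rlip}, and $\rR(m,0)=0$ gives $|\rR|\le C\epsilon^3$.

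For $z=\iI_bZ_0$, the first derivative of $\Phi_t$ at $(m,0)$ is $Y(t)=\sigma\int_0^te^{-(t-s)\aA}b\,\md W(s)$. Since $e^{-t\aA}m'=m'$, the first identity follows. Furthermore,
\[
Q(z)=\tfrac12D^2\zeta(m)[Y(T_0),Y(T_0)]-\frac1{2E_0}\int_0^{T_0}\langle f''(m)m',Y(t)^2\rangle\,\md t\;.
\]
By It\^o's isometry and Proposition~\ref{prop:facts}, the expectations of these two terms are
\[
\frac{\sigma^2}2\int_0^{T_0}\!\!\int_t^\infty\langle b^2,\sk_s\rangle\,\md s\,\md t\qquad\text{and}\qquad
\frac{\sigma^2}2\int_0^{T_0}\!\!\int_0^t\langle b^2,\sk_s\rangle\,\md s\,\md t\;.
\]
Their sum is the second identity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:edge}}

We treat kinks, since the argument depends neither on the sign of the noise nor on that of the field. Let $\tilde Z_i=Z_i(\cdot+\theta_i)$. As $\theta_i$ is $\fF_i$-measurable, $\tilde Z_i$ is independent of $\fF_i$ and has the law of $Z_0$. Put $z_i=\iI_{b_i}\tilde Z_i$, so that the chain is driven by $z_i-\varpi t$.

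Let $[\tilde Z_i]$ be the supremum of $|\tilde Z_i|$ on $[0,T_0]\times I(0,16)$. Call step $i$ \emph{small} if $[\tilde Z_i]\le\sigma^{0.99}$. This fails with a probability that is smaller than any power of $\sigma$. Let $\epsilon=\sigma^{0.98}$.

\medskip
\textbf{Assertions 1 and 2.} A small step from a calm state is admissible, and by Lemma~\ref{lem:taylor},
\begin{equation}\label{e:sk}
s_k=D_zG(v_k,0)z_k+Q(z_k)+\rR(v_k,z_k)+O(\varpi)=\gamma_k+O(\epsilon^2)\;.
\end{equation}
Given $\fF_k$, the first term is centered and $Q(z_k)$ has mean $\beta(\theta_k)$. Since $|s_k|\le C_0$ always, this proves Assertion 1. Assertion 2 follows from Lemma~\ref{lem:small}.

\medskip
\textbf{The typical event.} All probabilities below are conditional on $\fF_j$. Consider two chains which are regular on the steps $j,\dots,i-1$, where $i\le k$, and are driven by $z$ and $\bar z$. By Lemma~\ref{lem:contract}, all but boundedly many of these steps contract. So for $\lambda'\in\{0,\lambda\}$,
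\begin{equation}\label{e:iterate}
|v_i-\bar v_i|_{\lambda'}\le C\Big(2^{-(i-j)}+\varpi+\max_{j\le i'<i}\|z_{i'}-\bar z_{i'}\|_{\lambda'}\Big)\;.
\end{equation}
Suppose the edge is regular on $j,\dots,k-1$ and that these steps are small. Compare it with the constant chain $(m,0)$, using \eqref{e:iterate} with $\lambda'=0$ followed by \eqref{e:gronwall}. This shows that it is calm at all steps from $j+C\log(1/\sigma)$ to $k$. By \eqref{e:sk},
\[
\theta_i-\theta_j=\sum_{j\le i'<i}\gamma_{i'}+O\big(\log(1/\sigma)+N\epsilon^2\big)\;.
\]
We have $N\epsilon^2\le C\sigma^{-0.14}$. The sum is a martingale with conditionally Gaussian increments and total variance at most $CN\sigma^2\le C\sigma^{-1/10}$.

Let $\tT\in\fF_k$ be the event that the edge is regular on $j,\dots,k-1$, that these steps are small, and that $\max_{j\le i\le k}|\theta_i-\theta_j|\le\sigma^{-1/5}$. The exponential martingale inequality gives
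\begin{equation}\label{e:typical}
\PP\big(\text{regular on }j,\dots,k-1\text{, but not }\tT\big)\le\sigma^{11}\;.
\end{equation}
This proves the first bound in Assertion 3.

\medskip
\textbf{The drift.} Let $(\bar v_i,\bar s_i)$ be the chain started from $\bar v_j=m$, without field, and driven by
\[
\bar z_i=\iI_{\bar b}\tilde Z_i\;,\qquad\bar b=a_L(\theta_j)\chi(\cdot/\ell)\;.
\]
The reflection $v\mapsto-v(-\cdot)$ preserves $m$, $\uU$ and the law of $(\bar z_i)$, and it reverses the sign of $\zeta$. Hence $\EE\bar s_k=0$ exactly, and
\[
\EE[R_k|\fF_j]=\EE\big[s_k-\bar s_k-\beta(\theta_k)\,\big|\,\fF_j\big]\;.
\]
The function $b_i-\bar b$ and its first two derivatives are bounded by $C(1+|x|+|\theta_i-\theta_j|)/L$. So \eqref{e:Ib} gives
\begin{equation}\label{e:mismatch}
\|z_i-\bar z_i\|_\lambda\le C[\tilde Z_i]\,(1+|\theta_i-\theta_j|)/L\;.
\end{equation}

Let $\gG$ be the event that the edge is regular on $j,\dots,k$ and that $(\tilde Z_i)_{j\le i\le k}$ is $A_0$-tame on $I(0,16)$. Since $A_0>2\kappa$, we have $\PP(\gG^c)\le\pi_j+\sigma^3/L$. On $\gG$, the second chain is regular by Proposition~\ref{prop:action}, and $[\tilde Z_i]\le C$. Also $2^{-N}\le\varpi\le(\sigma/L)^{10}$. So \eqref{e:iterate}, \eqref{e:mismatch} and \eqref{e:lip} give
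\[
|s_k-\bar s_k|\le CN/L\qquad\text{on }\gG\;.
\]
This bound carries the factor $1/L$ even on large excursions.

Let $\tT'=\tT\cap\{\text{step $k$ is small}\}$. By \eqref{e:typical}, $\PP(\gG\setminus\tT')\le\sigma^{10}$. The complement of $\tT'$ therefore contributes $O(\pi_j+\sigma^3/L)$ to the expectation.

On $\tT'$, both chains are calm at step $k$, and $|v_k-\bar v_k|_\lambda+\|z_k-\bar z_k\|_\lambda\le C\epsilon\sigma^{-1/5}/L$. By \eqref{e:sk} and \eqref{e:Rlip},
\[
s_k-\bar s_k=\big(D_zG(v_k,0)z_k-D_zG(\bar v_k,0)\bar z_k\big)+\big(Q(z_k)-Q(\bar z_k)\big)+O\big(\epsilon^3\sigma^{-1/5}/L\big)\;.
\]
The error is $O(\sigma^{5/2}/L)$. Now condition on $\fF_k$. The first bracket is odd in $\tilde Z_k$, while smallness is an even condition, so it contributes nothing. On $\tT$, the second bracket is bounded by $C[\tilde Z_k]^2\sigma^{-1/5}/L$, so the smallness condition can be removed from it at a cost $O(\sigma^3/L)$. By \eqref{e:moments}, its mean is then $\beta(\theta_k)$, because $\bar b^2\sk$ is odd. This cancels the term $-\beta(\theta_k)$ up to $O(\sigma^3/L)$, and completes the proof. \qed

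\subsection{Proof of Assertion 2 in Theorem~\ref{thm:main}}\label{sec:sup}

The supremum of $|Z_k|$ over the support of $a_L$ and over all steps involves at most $e^{4\Lambda}$ unit squares. So with probability at least $1-e^{-q\Lambda}$, we have $\|\iI_{a_L}Z_k\|_\infty\le C\sigma\sqrt\Lambda$ for all $k$. If $\kappa=0$, this bound tends to $0$. Apply Lemma~\ref{lem:small} to $u$ itself, recentered after each step. Together with Proposition~\ref{prop:facts}, it gives $\|u-m_{\zeta(u)}\|_\infty\le C\sigma\sqrt\Lambda$ throughout.

Let $\xi_t^\sigma=\zeta(u[\sigma^{-2}L^2t])/L$, stopped when $\dist(u,\mM)$ reaches $\rho_0/2$. The projection of $\xi_t^\sigma$ onto $[-R,R]$ equals $-\frac12\int_{-R}^R\bar u_\sigma(t,x)\,\md x+o(1)$. Taking $R>|\xi_0|+2$, we see that $\xi^\sigma\to\xi$ in law by Assertion 1. \qed

\section{Beyond the threshold -- proof of Theorem~\ref{thm:super}}\label{sec:super}

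By symmetry, it suffices to show that the positive part of $\int_{J_0}\bar u_\sigma(t,x)\,\md x$ tends to $0$ in probability in two cases: when $J_0\subset(-\infty,\xi_0)$, and under the hypothesis of Assertion 2.

In the first case we subdivide $J_0$. In both cases, changing the signs of $a$ and $W$ if necessary, we may then assume that $J_0$ lies in an open interval $J_1$ on which $0<a_-\le a\le a_+$, and that
\[
2E_0/a_-^2<\kappa'<A_0/a_+^2\qquad\text{for some }\kappa'<\kappa\text{ and }A_0<4E_0\;.
\]
In the second case, $J_1$ is the interval on which $a$ is constant. Put $L'=e^{\kappa'/\sigma^2}$ and $t_*=t\sigma^{-2}L^2$. By Proposition~\ref{prop:apriori}, $|u|\le M$ up to time $t_*$ with probability tending to $1$. By averaging, it is therefore enough to prove that
\begin{equation}\label{e:goal}
\Big(\frac1{L'}\int_Ju(t_*,x)\,\md x\Big)_+\to0\quad\text{in probability,}
\end{equation}
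uniformly over intervals $J\subset LJ_0$ of length $L'$.

Let $J(s)=J+\nu(s-t_*)$. In the first case $\nu=0$. In the second, we choose $\nu=O(\sigma^2/L)$ so that $J(0)$ is a fixed interval in $LJ_1$, at a distance of order $L$ to the left of $L\xi_0$. In the frame that moves with $J(s)$, the noise is still white. Its amplitude $b=a_L|_J$ does not depend on time in either case, and the equation acquires the term $\nu\partial_xu$.

\subsection{A stationary supersolution}

Let $g$ be a smooth odd Lipschitz function with the same zeros as $f$, such that $g=f$ on $[-M-3,M+3]$ and $g(u)+u$ is bounded. For $h\in[0,1]$, consider in the moving frame
\begin{equation}\label{e:w}
\partial_sw=\Delta w+\frac{g(bw)}b+h+\sigma\dot W\ \text{ in }J\;,\qquad bw=M+2\ \text{ on }\partial J\;.
\end{equation}
This is a gradient equation with constant noise amplitude. By \cite{Fun83}, it leaves invariant the probability measure
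\[
\mu_h(\md w)\propto\exp\Big(-\frac2{\sigma^2}\int_J\big(b^{-2}V_g(bw)-hw\big)\Big)\,\mathrm{BB}(\md w)\;,
\]
where $\mathrm{BB}$ is the Brownian bridge with variance parameter $\sigma^2/2$ and the given boundary values. Let $w$ be a stationary solution, defined for all times by adding independent noise at negative times.

Since $g(bw)/b+w$ is bounded, $w$ differs by a bounded function from the stationary solution of $\partial_sZ=(\Delta-1)Z+\sigma\dot W$ with zero boundary values. The region $[0,t_*]\times J$ has volume at most $e^{C/\sigma^2}$. So there is $M'$, independent of $h$, such that $|bw|\le M'$ on this region with probability tending to $1$. We work on this event. Define
\[
Y(s)=\int_0^se^{(s-s')(\Delta+\nu\partial_x-1)}\Big(\partial_x\big((2b'+\nu b)w\mathbf 1_J\big)-b''w\mathbf 1_J\Big)(s')\,\md s'\;,\qquad\hat u=bw+Y\;.
\]
Then $|Y|\le C/L$, and the product rule gives, in $J$,
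\[
\partial_s\hat u=\Delta\hat u+\nu\partial_x\hat u+g(\hat u-Y)-Y+bh+\sigma b\dot W\;.
\]
Take $h=C'/L$ with $C'$ large, and return to the original frame. On $\{x\in J(s)\}$ we obtain
\[
\partial_s\hat u\ge\Delta\hat u+g(\hat u)+\varpi+\sigma a_L\dot W\;,
\]
and $\hat u\ge M+1\ge u+1$ on the lateral boundary. Since $|u|\le M$, the function $u$ solves \eqref{e:main} with $g$ in place of $f$.

\begin{lem}\label{lem:order}
With probability tending to $1$, we have $u\le\hat u$ on $J(s)$ for all $s\in[\tau,t_*]$.
\end{lem}
\begin{proof}
By the comparison principle, it suffices to consider $s=\tau$. The probability that a box near $J(0)$ is bad in round $1$ is at most $CL'e^{-A_0/(a_+^2\sigma^2)}$, which tends to $0$. Suppose there is no such box, and fix $x\in J(\tau)$. Assertion 1 of Proposition~\ref{prop:propagate}, applied to $-u$, gives $u\le-1+r$ on $I(x,1)$ throughout all but $K$ steps of round $1$.

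We next bound $\hat u$ from below. Choose $n_1$ so that the solution of $\dot y=g(y)$ with $y(0)=-M'-1$ exceeds $-1-r/4$ after $n_1-1$ steps. Choose $\eta_1$ so that any forcing with $\|z_k\|_\infty\le\eta_1$ changes this solution by at most $r/4$ during $n_1$ steps. Decrease $\eta$ so that the error in \eqref{e:tame} is at most $\eta_1/2$. Then the noise with amplitude $a_L\chi((\cdot-x)/\ell)$ satisfies $\|z_k\|_\infty\le\eta_1$ in all but boundedly many steps. On each run of $n_1$ such steps, Lemma~\ref{lem:compare}(a) bounds $\hat u$ from below by the forced solution started from $-M'-1$, up to $e^{-\ell/3}$. Hence $\hat u\ge-1-r$ on $I(x,1)\cap J(s)$ in all but boundedly many steps. Lemma~\ref{lem:compare}(b) now gives $u(\tau,x)\le\hat u(\tau,x)$.
\end{proof}

\subsection{The stationary magnetization}

By Lemma~\ref{lem:order} and $|Y|\le C/L$, the claim \eqref{e:goal} follows from the next lemma.

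\begin{lem}
Under $\mu_h$, the average $\frac1{L'}\int_Jbw$ tends to $0$ in probability, uniformly in $J$.
\end{lem}
\begin{proof}
The event $S=\{|bw|\le M'\}$ has probability tending to $1$ under both $\mu_h$ and $\mu_0$. Since $hL'/\sigma^2\to0$, the density $\md\mu_h/\md\mu_0$ tends to $1$ uniformly on $S$. So we may take $h=0$.

We first show that zeros of $w$ are frequent. Fix $\delta'>0$ with $2(E_0+2\delta')/a_-^2<\kappa'$. Consider a block of large fixed length $K_2$, and condition on boundary values with $|bw|\le M'$. We claim that $w$ has a zero in the block with conditional probability at least
\[
p:=\exp\Big(-\frac{2(E_0+2\delta')}{a_-^2\sigma^2}\Big)\;,
\]
uniformly in the block and in the boundary values.

To prove this, we may pass to a subsequence along which the boundary values converge and $b$ converges uniformly on the block to a constant $b_0\in[a_-,a_+]$. By Schilder's theorem and Varadhan's lemma, $b_0w$ then satisfies a large deviation principle with speed $\sigma^{-2}$ and rate $2b_0^{-2}(\eE-\min\eE)$. Here $\eE$ is the energy on the block, with the limiting boundary values. The minimal energy is bounded independently of $K_2$. So for any $K_1$, if $K_2$ is large, a minimizer is as close as we like to $+1$ or to $-1$ on some subinterval of length $K_1$. On that subinterval, replace it by a path that goes slightly past $0$ and returns. For large $K_1$ this costs at most $2\int_0^1\sqrt{2V}+\delta'=E_0+\delta'$. The paths that change sign form an open set, so the claim follows.

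The blocks are independent given their endpoints. Hence, for $\epsilon>0$, the probability that $S$ holds and a given interval of length $\epsilon L'$ contains no zero is at most $(1-p)^{\lfloor\epsilon L'/K_2\rfloor}$. This tends to $0$ because $pL'\to\infty$.

Now let $x<y$ be points of $J$ with $y-x\ge\epsilon L'$ and $\max J-y\ge\epsilon L'$. Outside an event of probability $o(1)$, there are zeros both in $(x,y)$ and in $(y,\max J)$. When this happens, change the sign of $w$ between the first zero after $x$ and the last zero in $J$. This map preserves the Brownian bridge by the reflection principle, and it preserves $\mu_0$ and $S$ because $V_g$ is even. It reverses the sign of $w(x)w(y)$. Therefore $\EE_{\mu_0}[w(x)w(y)\mathbf 1_S]=o(1)$. Integrating over $x$ and $y$ gives
\[
\limsup_{\sigma\to0}\EE_{\mu_0}\Big[\Big(\frac1{L'}\int_Jbw\Big)^2\mathbf 1_S\Big]\le C\epsilon\;.
\]
Since $\epsilon$ is arbitrary, the lemma follows, and with it Theorem~\ref{thm:super}.
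\end{proof}

\end{document}
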